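\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{parskip}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}

\title{An interval version of Luo's theorem and its application to cycles of prime length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2018, Luo proved that an $n$-vertex graph with more than $\frac{n-1}{k-2}\binom{k-1}{r}$ copies of $K_r$ has a cycle of length at least $k$. We show that for $r\ge 3$ the same hypothesis yields either a cycle of length exactly $k$, or cycles of all lengths strictly between $\ell$ and $4\ell/3$ for some integer $\ell\ge k$.

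It follows that Luo's bound still holds when only a sparse sequence of cycle lengths is forbidden. For every prime $p$ and all $3\le r<p$, it is enough to forbid the cycles of prime length at least $p$. This proves a conjecture of Lv, Gy\H{o}ri, He, Salia, Xiao and Zhu, including the description of the extremal graphs. For $r\ge3$ we also prove their conjecture on cycles of length $1$ modulo $3$.
\end{abstract}

\section{Introduction}

\subsection*{Cliques and long cycles}
A basic problem of extremal graph theory is to decide which cycle lengths must occur in a dense graph. The first sharp result on long cycles in terms of the number of edges dates from 1959. We write $e(G)$ for the number of edges of a graph $G$ and $K_r(G)$ for the number of its cliques of order $r$.

\begin{theorem}[Erd\H{o}s, Gallai \cite{EG}]\label{thm:EG}
Let $G$ be an $n$-vertex graph and let $k\ge3$. If $G$ has no path on $k$ vertices, then $e(G)\le (k-2)n/2$. If $G$ has no cycle of length at least $k$, then $e(G)\le (k-1)(n-1)/2$.
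\end{theorem}

Luo extended this theorem from edges to cliques. A short proof was later found by Ning and Peng~\cite{NP}.

\begin{theorem}[Luo \cite{Luo}]\label{thm:Luo}
Let $k>r\ge 2$. If an $n$-vertex graph $G$ has no cycle of length at least $k$, then
\[
K_r(G)\le \frac{n-1}{k-2}\binom{k-1}{r}.
\]
\end{theorem}

\noindent\textbf{The extremal graphs.} Let $\B_{n,k}$ be the class of connected $n$-vertex graphs in which every block is a copy of $K_{k-1}$. This class is non-empty exactly when $k-2$ divides $n-1$. Its members have no cycle of length at least $k$, and they attain the bound of Theorem~\ref{thm:Luo}.

Theorem~\ref{thm:Luo} provides a single long cycle and gives no further information about its length. Our main result says that for $r\ge3$, at the very same threshold, we find either the length $k$ itself or an interval of lengths whose size is proportional to its position.

\begin{theorem}\label{thm:main}
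Let $k>r\ge 3$ and $n\ge2$, and let $G$ be an $n$-vertex graph with $K_r(G)\ge \frac{n-1}{k-2}\binom{k-1}{r}$. Then either $G\in\B_{n,k}$, or
\begin{itemize}
\item $G$ contains a cycle of length $k$, or
\item there are integers $b\ge a>k$ with $3b\ge 4a-\theta_k$ such that $G$ contains cycles of all lengths $a,a+1,\dots,b$.
\end{itemize}
Here $\theta_k=1$ if $k\in\{5,7\}$, and $\theta_k=7$ otherwise.
\end{theorem}

With $\ell=a-1$, the last outcome gives every length strictly between $\ell$ and $4\ell/3$.

\subsection*{Applications to forbidden sets of cycle lengths}
It is natural to ask how many of the long cycles really have to be forbidden in Theorems~\ref{thm:EG} and~\ref{thm:Luo}. If one does not insist on a sharp bound, very sparse sets of even lengths already limit the number of edges. This was shown by Sudakov and Verstra\"ete~\cite{SV} and by Liu and Montgomery~\cite{LM}; see also the recent preprint~\cite{Forb}.

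As for sharp bounds, Li and Ning~\cite{LN} proved that for even $k$ the cycle bound of Theorem~\ref{thm:EG} remains true if only the even cycles of length at least $k$ are forbidden. Lv, Gy\H{o}ri, He, Salia, Xiao and Zhu~\cite{Lv} deduced the same for Theorem~\ref{thm:Luo}. For odd $k\ge13$ and $r\ge3$, they proved that it is enough to forbid the odd cycles of length at least $k$. They also made two conjectures about sparser sets.

\noindent\textbf{Notation.} Following Alon and Shikhelman~\cite{AS}, we write $\ex(n,K_r,\F)$ for the largest value of $K_r(G)$ over the $n$-vertex graphs $G$ with no subgraph in the family $\F$. We write $C_\ell$ for the cycle of length $\ell$, and $\C_L=\{C_\ell:\ell\in L\}$ for a set $L$ of integers. The set of integers $i$ with $a\le i\le b$ is denoted by $[a,b]$. The length of a path $P$ is its number of edges $e(P)$. We write $v(H)$ for the number of vertices of $H$. For disjoint subgraphs $H$ and $H'$ of a graph, $e(H,H')$ is the number of edges between them.

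\begin{conjecture}[Lv, Gy\H{o}ri, He, Salia, Xiao, Zhu \cite{Lv}]\label{conj:prime}
Let $p$ be a prime, let $3\le r<p$, and let $L$ be the set of primes that are at least $p$. Then
\[
\ex(n,K_r,\C_L)\le \frac{n-1}{p-2}\binom{p-1}{r},
\]
and the graphs attaining this bound are exactly the members of $\B_{n,p}$.
\end{conjecture}

The statement in~\cite{Lv} only asks that $r<p$. The condition $r\ge3$ is needed because complete bipartite graphs have no odd cycles.

\begin{conjecture}[Lv, Gy\H{o}ri, He, Salia, Xiao, Zhu \cite{Lv}]\label{conj:mod3}
Let $k\ge7$ with $k\equiv1\pmod 3$, and let $L=\{k,k+3,k+6,\dots\}$. For $2\le r<k$ and sufficiently large $n$ we have $\ex(n,K_r,\C_L)\le \frac{n-1}{k-2}\binom{k-1}{r}$, and the graphs attaining this bound are exactly the members of $\B_{n,k}$.
\end{conjecture}

\noindent\textbf{Results for sparse sets of lengths.} Theorem~\ref{thm:main} shows that the arithmetic structure of $L$ plays no role. A condition on its growth is enough.

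\begin{theorem}\label{thm:sequence}
Let $k>r\ge3$, and let $L$ consist of an infinite sequence of integers $k=\ell_1<\ell_2<\cdots$ with $\ell_{i+1}<\frac43\ell_i$ for all $i$. Then for all $n\ge2$,
\[
\ex(n,K_r,\C_L)\le \frac{n-1}{k-2}\binom{k-1}{r},
\]
and the graphs attaining this bound are exactly the members of $\B_{n,k}$. If $k\in\{5,7\}$, the same holds under the weaker condition $\ell_{i+1}<\frac43\ell_i+2$.
\end{theorem}

\begin{theorem}\label{thm:conjectures}
Conjecture~\ref{conj:prime} is true. Conjecture~\ref{conj:mod3} is true for all $r\ge3$ and all $n\ge2$.
\end{theorem}

Our proof relies on triangles, so it does not cover the case $r=2$ of Conjecture~\ref{conj:mod3}. Theorem~\ref{thm:sequence} also applies to every progression $\{k,k+d,k+2d,\dots\}$ with $k>3d$, and to the squares starting from any square $k\ge49$. Moreover, it extends the theorem of~\cite{Lv} on long odd cycles to all odd $k\ge5$.

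Some growth condition is necessary. In Section~\ref{sec:applications} we show that the bound fails for some $n$ as soon as $\ell_{i+1}>(k-2)(\ell_i+1)$ for one index $i$. We do not expect the constant $4/3$ to be optimal. The following statement would cover the powers of two.

\begin{conjecture}
Theorem~\ref{thm:sequence} holds whenever $\ell_{i+1}\le 2\ell_i$ for all $i$.
\end{conjecture}

\section{Preliminaries}

The first lemma reduces the problem to edges and triangles. It applies Theorem~\ref{thm:EG} to common neighbourhoods, as in the argument of Ning and Peng~\cite{NP}; see also~\cite{Lv}.

\begin{lemma}\label{lem:cliques}
If $G$ has no cycle of length $k$, then $K_s(G)/\binom{k-1}{s}$ is non-increasing in $s$ for $2\le s\le k-1$.
\end{lemma}
\begin{proof}
Let $2\le s\le k-2$. For a clique $S$ of order $s-1$, let $G_S$ be the subgraph induced by the common neighbours of $S$. A path on $k-s+1$ vertices in $G_S$ would form a $C_k$ together with $S$. Hence $e(G_S)\le (k-s-1)v(G_S)/2$ by Theorem~\ref{thm:EG}. Summing over $S$ gives
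\[
\binom{s+1}{2}K_{s+1}(G)\le \frac{k-s-1}{2}\, sK_s(G).
\]
Thus $K_{s+1}(G)\le \frac{k-1-s}{s+1}K_s(G)$, and $\frac{k-1-s}{s+1}=\binom{k-1}{s+1}/\binom{k-1}{s}$.
\end{proof}

\begin{definition*}
For $w\ge3$, a \emph{$w$-wheel} consists of a cycle $u_0u_1\cdots u_{w-1}u_0$, called the rim, and a further vertex, called the hub, joined to every $u_i$. A \emph{$2$-wheel} is a triangle, with one vertex as the hub and the other two as $u_0,u_1$.

For a subgraph $X$ of $G$, an \emph{$X$-ear} is a path of length at least two in $G$ whose ends are distinct vertices of $X$ and whose inner vertices lie outside $V(X)$.
\end{definition*}

The next two elementary lemmas supply paths of consecutive lengths.

\begin{lemma}\label{lem:wheel}
Any two distinct vertices of a $w$-wheel are joined in the wheel by paths of all lengths in $[2,w]$.
\end{lemma}
\begin{proof}
This is clear for $w=2$, so let $w\ge3$ and let $z$ be the hub. A path from $z$ to a given rim vertex may enter the rim anywhere and then follow it, which gives all lengths in $[1,w]$. For two rim vertices $u_0$ and $u_j$, consider the paths
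\[
u_0u_1\cdots u_i\,z\,u_{i'}u_{i'-1}\cdots u_j\qquad (0\le i<j\le i'\le w-1).
\]
Their lengths $i+2+i'-j$ take every value in $[2,w]$.
\end{proof}

\begin{lemma}\label{lem:twotree}
Let $O$ be obtained from a triangle by repeatedly adding a new vertex joined to the two ends of an existing edge. For any $x,y\in V(O)$, the lengths of the $(x,y)$-paths in $O$ form an interval of integers.
\end{lemma}
\begin{proof}
We use induction on $v(O)$. The statement is clear for a triangle and for $x=y$. Let $v$ be the last vertex added, and let $u,u'$ be its two neighbours.

Suppose $v\notin\{x,y\}$. An $(x,y)$-path through $v$ becomes a path in $O-v$ that is shorter by one when we replace $uvu'$ by $uu'$. So the interval of lengths in $O-v$ either stays the same or grows by one at its upper end.

Suppose $v=x\neq y$. The lengths of the $(u,y)$-paths in $O-v$ form an interval, and so do those of the $(u',y)$-paths. The minima of these intervals differ by at most one, since $u$ and $u'$ are adjacent. Hence their union is an interval. Shifting it by one gives the lengths of the $(x,y)$-paths.
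\end{proof}

To find long ears we use a theorem of Fan.

\begin{lemma}[Fan {\cite[Theorem 1]{Fan90}}]\label{lem:Fan}
Let $x$ and $y$ be distinct vertices of a $2$-connected graph. If the average degree of the vertices other than $x$ and $y$ is $\rho$, then there is an $(x,y)$-path of length at least $\rho$.
\end{lemma}

The following consequence is a variant of Bondy's bound~\cite{Bondy} on the number of edges not spanned by a longest cycle. Related statements for locally longest cycles appear in~\cite{Fan90}. We need a form in which a single ear reaches length $k$, however short the given cycle is.

\begin{lemma}\label{lem:ear}
Let $G$ be $2$-connected, and let $C$ be a cycle of length at most $k-1$ in $G$ such that no vertex outside $C$ is adjacent to two consecutive vertices of $C$. Suppose that a component $H$ of $G-V(C)$ satisfies
\begin{equation}\label{eq:dense}
e(H)+e(H,C)>\frac{k-1}{2}\,v(H).
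\end{equation}
Then some $C$-ear, together with one of the two arcs of $C$ between its ends, forms a cycle of length at least $k$.
\end{lemma}
\begin{proof}
Let $d$ be the largest number of neighbours on $C$ of a vertex of $H$. Then $1\le d\le (k-1)/2$.

Suppose first that $d=1$. Choose $x\in V(C)$ with a neighbour in $H$. Obtain $G^*$ from $G[V(H)\cup V(C)]$ by contracting the path $C-x$ to a single vertex $y$. Since $G$ is $2$-connected and $H$ is connected, $G^*$ is $2$-connected. The vertices of $H$ keep their degrees in $G^*$, and by~\eqref{eq:dense} these sum to
\[
2e(H)+e(H,C)>(k-1)v(H)-e(H,C)\ge(k-2)v(H).
\]
Lemma~\ref{lem:Fan} gives an $(x,y)$-path of length at least $k-1$ in $G^*$. It corresponds to a $C$-ear of the same length, and either arc completes the required cycle.

Now suppose that $d\ge2$. Let $N$ be the set of vertices of $H$ with a neighbour on $C$, and let $D\subseteq N$ consist of those with exactly $d$ neighbours on $C$. We show that $H$ has a path on at least $k-2d+1$ vertices that starts in $D$ and ends in $N$.

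If $H[D]$ has minimum degree at least $k-2d$, a longest path of $H[D]$ will do. Otherwise some $v\in D$ satisfies
\begin{equation}\label{eq:low}
d_H(v)+1\le k-2d+(v(H)-|D|).
\end{equation}
Obtain $G^*$ from $H$ by adding a vertex $y$ joined to all of $N$. By~\eqref{eq:dense} we have $v(H)\ge2$, and again $G^*$ is $2$-connected. From $e(H,C)\le |D|+(d-1)|N|$ and~\eqref{eq:dense} we get
\begin{align*}
2e(H)+|N|&>(k-1)v(H)-2|D|-(2d-3)|N|\\
&\ge (k-2d)v(H)+2(v(H)-|D|).
\end{align*}
Subtracting~\eqref{eq:low}, we see that the degrees in $G^*$ of the vertices of $H-v$ sum to more than $(k-2d)(v(H)-1)$. By Lemma~\ref{lem:Fan}, $G^*$ has a $(v,y)$-path of length at least $k-2d+1$. Deleting $y$ leaves the desired path.

Let this path $P$ run from $v\in D$ to $v'\in N$, and let $x$ be a neighbour of $v'$ on $C$. Walk once around $C$ from $x$, and let $x'\ne x$ be the last neighbour of $v$ that we meet. The arc from $x$ to $x'$ contains all $d$ neighbours of $v$ on $C$. No two of them are consecutive, so the arc has length at least $2d-2$. The ear $x'vPv'x$ has length at least $k-2d+2$, which completes the proof.
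\end{proof}

\section{Proof of the interval version of Luo's theorem}

In this section we prove Theorem~\ref{thm:main}. Fix $k>r\ge3$. Call a graph \emph{narrow} if it has no $C_k$, and $3b<4a-\theta_k$ holds whenever $b\ge\max\{a,k\}$ and the graph has cycles of all lengths in $[a,b]$. A graph is narrow exactly when it satisfies neither of the two itemized outcomes of Theorem~\ref{thm:main}. Subgraphs of narrow graphs are narrow. The main step is the $2$-connected case.

\begin{lemma}\label{lem:block}
Let $G$ be a narrow $2$-connected graph on $n\ge k$ vertices in which every edge lies in a triangle. Then $K_r(G)<\frac{n-1}{k-2}\binom{k-1}{r}$.
\end{lemma}

We first find a large wheel $W$, then a long $W$-ear, and finally we vary the lengths inside the wheel and along the ear. Joining a subgraph with many path lengths to one further path is a standard source of consecutive cycle lengths; see, for instance, \cite{Fan02,GHLM}.

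\subsection*{Proof of Lemma~\ref{lem:block}}
Suppose that $K_r(G)\ge\frac{n-1}{k-2}\binom{k-1}{r}$. Then Lemma~\ref{lem:cliques} gives
\begin{equation}\label{eq:counts}
K_3(G)\ge\frac{(k-1)(k-3)}{6}(n-1)\qquad\text{and}\qquad e(G)\ge\frac{k-1}{2}(n-1).
\end{equation}

\begin{claim}\label{claim:wheel}
The graph $G$ contains a $w$-wheel with $w\ge (2k-3)/5$.
\end{claim}
\begin{proof}
For $k\le6$ a triangle is enough. Let $k\ge7$ and put $c=\lfloor(2k-4)/5\rfloor\ge2$. Suppose that the claim is false. Then no neighbourhood in $G$ contains a cycle of length greater than $c$.

We run a depth-first search that only moves along triangles. When a vertex $z$ is visited for the first time, let $F_z$ be the subgraph induced by those neighbours of $z$ that are unvisited at that moment. Whenever the search is at $z$, it applies the first available rule of the following list.
\begin{enumerate}
\item[(R1)] Move to an unvisited common neighbour of $z$ and the parent of $z$.
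\item[(R2)] Move to an unvisited vertex that is a non-isolated vertex of $F_z$.
\item[(R3)] Return to the parent of $z$. If $z$ is a root, start a new tree at any unvisited vertex, or stop if there is none.
\end{enumerate}
In (R1) and (R2) the new vertex becomes a child of $z$. By (R2), every non-isolated vertex of $F_z$ is a descendant of $z$ in the resulting forest. Counting each triangle at its first visited vertex gives
\begin{equation}\label{eq:links}
K_3(G)=\sum_z e(F_z).
\end{equation}

We first show that the length of a path in the forest can be varied. Let $y_0y_1\cdots y_h$ be a path in which each $y_i$ is a child of $y_{i-1}$, and let $2\le i\le h-1$. Then $y_{i-1}$ and $y_i$ have a common neighbour $u$ of one of the following types:
\begin{enumerate}
\item[(a)] $u\in\{y_{i-2},y_{i+1}\}$;
\item[(b)] $u$ is not on the path, $u$ was visited before $y_h$, and the nearest ancestor of $u$ on the path is $y_{i-1}$ or $y_i$.
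\end{enumerate}
Indeed, if $y_i$ was reached by (R1), take $u=y_{i-2}$. Otherwise $y_i$ has a neighbour $u'$ in $F_{y_{i-1}}$. If $u'$ was visited before $y_i$, then it lies in the subtree of an earlier child of $y_{i-1}$, so it has type~(b). If not, then (R1) is available on arrival at $y_i$. In that case the first child of $y_i$ is adjacent to $y_{i-1}$, and this child either equals $y_{i+1}$ or has type~(b).

Put $g=\lfloor h/3\rfloor$ and consider the edge-disjoint segments $y_{i-2}y_{i-1}y_iy_{i+1}$ for $i=2,5,\dots,3g-1$. A vertex of type~(a) lets us shorten its segment by one, and a vertex of type~(b) lets us lengthen it by one. Neither change moves the ends of the segment. Vertices of type~(b) for different segments are distinct, so the changes can be made independently. Hence, for some $h'$ with $h'\le h\le h'+g$, there are $(y_0,y_h)$-paths of all lengths in $[h',h'+g]$ that use no vertex visited after $y_h$.

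For a component $M$ of some $F_z$ with at least one edge, let $\gamma(M)$ be the length of a longest cycle of $M$, or $2$ if $M$ is a tree. Then $2\le\gamma(M)\le c$, and Theorem~\ref{thm:EG} gives
\begin{equation}\label{eq:component}
e(M)<\tfrac12\gamma(M)v(M).
\end{equation}

Fix a vertex $v$, and let $Z(v)$ be the set of all $z$ such that $v$ is a non-isolated vertex of $F_z$. Every member of $Z(v)$ is an ancestor of $v$. If $Z(v)\ne\emptyset$, let $y_0$ be its member nearest to the root. Take any $z\in Z(v)$, let $y_0y_1\cdots y_h=z$ be the path in the forest, and let $M$ be the component of $F_z$ containing $v$. Writing $\gamma=\gamma(M)$, we show that
\begin{equation}\label{eq:height}
\gamma\le k-2-h.
\end{equation}
Since $M$ is connected, it has a path $v_1v_2\cdots v_\gamma$ with $v_1=v$. All vertices of this path are adjacent to $z$ and were visited after $z$. If $h=0$, we obtain cycles of all lengths in $[3,\gamma+1]$, so $\gamma+1<k$, as required.

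Let $h\ge1$. Close each of the $(y_0,z)$-paths found above with $zv_jv_{j-1}\cdots v_1y_0$, where $1\le j\le\gamma$. This gives cycles of all lengths in $[a,b]$, where
\[
a=h'+2,\qquad b=h'+g+\gamma+1\ge h+\gamma+1.
\]
We have $b\ge a+g+1$ and $3g\ge h-2\ge a-4$, so $3b\ge4a-1$. Since $G$ is narrow, it follows that $b\le k-1$. This proves~\eqref{eq:height}.

Different members of $Z(v)$ have different values of $h$, and $Z(v)$ is empty for the first vertex of the search. Therefore \eqref{eq:links}, \eqref{eq:component} and \eqref{eq:height} give
\[
K_3(G)<\frac{n-1}{2}\sum_{j=2}^{k-2}\min\{c,j\}=\frac{n-1}{2}\,\varphi(c),
\qquad\text{where }\varphi(x)=(k-3)x-\frac{(x-1)(x-2)}{2}.
\]
This contradicts~\eqref{eq:counts} once we check that $\varphi(c)\le (k-1)(k-3)/3$. For $7\le k\le9$ we have $c=2$ and $\varphi(c)=2(k-3)$, which is small enough. For $k=10$ and $k=11$ we have $c=3$, and the inequality reads $20\le21$ and $23\le80/3$, respectively. For $k\ge12$ we use that $\varphi$ is increasing for $x\le k-2$, so that
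\[
\frac{(k-1)(k-3)}{3}-\varphi(c)\ge\frac{(k-1)(k-3)}{3}-\varphi\Big(\frac{2k-4}{5}\Big)=\frac{(k-7)(k-12)}{75}\ge0.\qedhere
\]
\end{proof}

Fix a $w$-wheel $W$ as in Claim~\ref{claim:wheel}, with hub $z$ and further vertices $u_0,\dots,u_{w-1}$. It has cycles of all lengths in $[3,w+1]$, so $2\le w\le k-2$.

\begin{claim}\label{claim:ear}
There is a $W$-ear of length at least $k-w$.
\end{claim}
\begin{proof}
Suppose that every $W$-ear has length at most $k-w-1$.

We grow a subgraph $O$ of $G$ together with a Hamiltonian cycle $C$ of $O$. Both start as the triangle $zu_0u_1$. In each step we take a vertex outside $C$ that is adjacent in $G$ to two consecutive vertices of $C$. We insert it between them on $C$, and we add it to $O$ with these two edges. No edge is ever removed from $O$. We first insert $u_2,\dots,u_{w-1}$ in this order, each $u_i$ between $u_{i-1}$ and $z$, and then continue for as long as possible.

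Let $s$ be the final length of $C$. The process has produced cycles of all lengths in $[3,s]$, so $s\le k-1<n$. Note that Lemma~\ref{lem:twotree} applies to $O$, and that any two vertices of $W$ have distance at most two in $O$.

Let $Q$ be any $C$-ear, with ends $x$ and $y$. Since $O$ is $2$-connected, it has two disjoint paths $P_x$ and $P_y$ from $x$ and $y$ to $V(W)$, each meeting $V(W)$ only in its last vertex. These paths may have length zero. Then $P_x\cup Q\cup P_y$ is a $W$-ear, and hence
\begin{equation}\label{eq:short}
e(Q)+\dist_O(x,y)\le e(Q)+e(P_x)+e(P_y)+2\le k-w+1<k.
\end{equation}

Suppose first that $V(C)$ induces $K_{k-1}$ in $G$. There is a $C$-ear $Q$, because $G$ is $2$-connected and $n>s$. By~\eqref{eq:short} we have $2\le e(Q)\le k-2$. A path of length $k-e(Q)$ in the clique closes $Q$ to a $C_k$, a contradiction.

Otherwise $V(C)$ spans fewer than $(k-1)(s-1)/2$ edges of $G$. By~\eqref{eq:counts}, more than $(k-1)(n-s)/2$ edges have an end outside $C$. Thus some component of $G-V(C)$ satisfies~\eqref{eq:dense}. By Lemma~\ref{lem:ear}, there is a $C$-ear $Q$ whose ends $x,y$ are joined in $O$ by a path of length at least $k-e(Q)$. By~\eqref{eq:short}, they are also joined in $O$ by a path of length less than $k-e(Q)$. Lemma~\ref{lem:twotree} now gives an $(x,y)$-path in $O$ of length exactly $k-e(Q)$. Together with $Q$ it forms a $C_k$, again a contradiction.
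\end{proof}

Among the $W$-ears of length at least $k-w$, let $R=x_0x_1\cdots x_m$ be a shortest one. By Lemma~\ref{lem:wheel}, $G$ has cycles of all lengths in $[m+2,m+w]$. Since $m+w\ge k$ and $G$ has no $C_k$, we get $m\ge k-1>k-w$. Put
\[
t=\max\{k-w,3\}\qquad\text{and}\qquad f=\max\{0,\lceil m/2\rceil-t+2\}.
\]

\begin{claim}\label{claim:stretch}
There are $W$-ears of all lengths in $[m,m+f]$.
\end{claim}
\begin{proof}
We may assume that $f>0$. Let $I=[t-1,m-t+2]$, which is contained in $[2,m-1]$. For each $i\in I$ choose a common neighbour $y_i$ of $x_{i-1}$ and $x_i$. This is possible because every edge lies in a triangle.

We first show that $y_i\notin V(W)\cup V(R)$. Suppose otherwise. Reversing $R$ replaces the index $i$ by $m+1-i$ and preserves $I$. So we may assume that either $y_i\in V(W)\setminus V(R)$, or $y_i=x_j$ with $j>i$. Accordingly, let
\[
P=x_0\cdots x_{i-1}y_i\qquad\text{or}\qquad P=x_0\cdots x_{i-1}x_j\cdots x_m.
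\]
In both cases $P$ is a $W$-ear with $k-w-1\le i\le e(P)\le m-1$. The choice of $R$ forces $e(P)=k-w-1$. Inserting $x_i$ between $x_{i-1}$ and $y_i$ then gives a $W$-ear of length $k-w<m$, a contradiction.

Next, let $i,j\in I$ with $j\ge i+2$. If $y_i=y_j$, then $x_0\cdots x_{i-1}y_ix_j\cdots x_m$ is a $W$-ear. Its length $i+1+m-j$ is at least $t\ge k-w$ and at most $m-1$, which again contradicts the choice of $R$. Hence $y_i\ne y_j$.

Taking every second element of $I$, we obtain $\lceil |I|/2\rceil=f$ edges $x_{i-1}x_i$ whose vertices $y_i$ are distinct and lie outside $V(W)\cup V(R)$. Any number of these edges can be replaced by the paths $x_{i-1}y_ix_i$.
\end{proof}

By Claim~\ref{claim:stretch} and Lemma~\ref{lem:wheel}, $G$ has cycles of all lengths in $[a,b]$, where $a=m+2$ and $b=m+w+f\ge k$. Since $f\ge0$ and $2f\ge m-2t+4$, we have
\begin{equation}\label{eq:final}
3b-4a=3w+3f-m-8\ge3w-2t-4.
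\end{equation}
If $t=k-w$, the right-hand side is $5w-2k-4\ge-7$ by Claim~\ref{claim:wheel}. If $t=3$, it is $3w-10\ge-4$. For $k\notin\{5,7\}$ this contradicts the assumption that $G$ is narrow.

Finally, let $k\in\{5,7\}$. Then $w\ge(k-1)/2$, so $t\le w+1$. If $w\ge4$, then $t=3$ and~\eqref{eq:final} gives $3b-4a\ge2$. If $w\le3$, then $W$ is complete, so the ends of $R$ are adjacent and we may take $a=m+1$ instead. Then
\[
3b-4a=3w+3f-m-4\ge \frac m2+3(w-t)+2\ge\frac m2-1\ge0.
\]
In both cases $G$ is not narrow. This contradiction proves Lemma~\ref{lem:block}. \hfill$\blacksquare$

\subsection*{Proof of Theorem~\ref{thm:main}}
Let $G$ satisfy the hypothesis of the theorem and suppose that $G$ is narrow. We have to show that $G\in\B_{n,k}$.

Let $G'$ be obtained from $G$ by deleting the edges that lie in no triangle. Since $r\ge3$, we have $K_r(G')=K_r(G)$. Let $B_1,\dots,B_q$ be the blocks of $G'$ other than isolated vertices. Each $B_i$ is $2$-connected and narrow, and each of its edges lies in a triangle of $B_i$. We have
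\[
K_r(B_i)\le\frac{v(B_i)-1}{k-2}\binom{k-1}{r},
\]
with equality only if $B_i$ is a copy of $K_{k-1}$. For $v(B_i)\ge k$ this is Lemma~\ref{lem:block}. For $v(B_i)\le k-1$ it holds because $\binom{s}{r}/(s-1)$ is zero for $2\le s<r$ and strictly increasing for $s\ge r$.

Every clique of order $r$ lies in one block. Also $\sum_i(v(B_i)-1)\le n-1$, with equality only if $G'$ is connected. Comparing with the lower bound on $K_r(G)$, we conclude that $G'\in\B_{n,k}$.

Suppose that $G$ has an edge $xy$ that is not in $G'$. Then $x$ and $y$ are linked in $G'$ by a chain of $j\ge2$ blocks. Each of them can be crossed by a path of any length in $[1,k-2]$. So $G$ has cycles of all lengths in $[a,b]$, where $a=j+1$ and $b=j(k-2)+1$. Here $b\ge k$ and $3b\ge6j+3\ge4a$, which is impossible because $G$ is narrow. Hence $G=G'\in\B_{n,k}$. \hfill$\blacksquare$

\section{Applications to forbidden sets of cycle lengths}\label{sec:applications}

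We now deduce Theorems~\ref{thm:sequence} and~\ref{thm:conjectures}, and show that a growth condition cannot be avoided.

\subsection*{Proof of Theorem~\ref{thm:sequence}}
The members of $\B_{n,k}$ have no cycle with length in $L$, and they attain the bound. Conversely, let $G$ be an $n$-vertex graph with no such cycle and with $K_r(G)\ge\frac{n-1}{k-2}\binom{k-1}{r}$. It is enough to show that $G\in\B_{n,k}$.

Suppose not. Since $k\in L$, Theorem~\ref{thm:main} gives integers $b\ge a>k$ with $3b\ge4a-\theta_k$ such that $[a,b]$ is disjoint from $L$. So there is an $i$ with $\ell_i\le a-1$ and $\ell_{i+1}\ge b+1$. Then
\[
3\ell_{i+1}\ge3b+3\ge4a+3-\theta_k\ge4\ell_i+7-\theta_k.
\]
Thus $\ell_{i+1}\ge\frac43\ell_i$, and $\ell_{i+1}\ge\frac43\ell_i+2$ if $k\in\{5,7\}$. This contradicts the assumption on $L$. \hfill$\blacksquare$

\subsection*{Proof of Theorem~\ref{thm:conjectures}}
Let $q<q'$ be consecutive primes. Nagura~\cite{Nagura} proved that for every $x\ge25$ there is a prime between $x$ and $6x/5$. Hence $q'<\frac43q$ for $q\ge29$. The same inequality holds for the pairs $(11,13)$, $(13,17)$, $(17,19)$, $(19,23)$ and $(23,29)$. So Conjecture~\ref{conj:prime} for $p\ge11$ follows from Theorem~\ref{thm:sequence} with $k=p$. Since $p>r\ge3$, only $p=5$ and $p=7$ remain. The pairs $(5,7)$ and $(7,11)$ satisfy $q'<\frac43q+2$, so the last sentence of Theorem~\ref{thm:sequence} covers these cases.

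For Conjecture~\ref{conj:mod3}, note that $\ell+3<\frac43\ell$ for all $\ell\ge10$. This settles $k\ge10$. For $k=7$ we also use $10<\frac43\cdot7+2$. \hfill$\blacksquare$

\subsection*{Sequences with a large gap}
Let $L$ consist of the integers $k=\ell_1<\ell_2<\cdots$, and suppose that $\ell_{i+1}>(k-2)(\ell_i+1)$ for some $i$. Put $j=\ell_i+1$. Take a cycle of length $j$ and extend each of its edges to a copy of $K_{k-1}$, using $k-3$ new vertices for each edge. The resulting graph has $n=j(k-2)$ vertices. Its set of cycle lengths is $[3,k-1]\cup[j,j(k-2)]$, which is disjoint from $L$. Therefore
\[
\ex(n,K_r,\C_L)\ge j\binom{k-1}{r}>\frac{n-1}{k-2}\binom{k-1}{r}.
\]

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and C.~Shikhelman, Many $T$ copies in $H$-free graphs, \emph{J. Combin. Theory Ser. B} 121 (2016), 146--172.

\bibitem{Bondy} J.~A.~Bondy, Large cycles in graphs, \emph{Discrete Math.} 1 (1971), 121--132.

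\bibitem{EG} P.~Erd\H{o}s and T.~Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

\bibitem{Fan90} G.~Fan, Long cycles and the codiameter of a graph, I, \emph{J. Combin. Theory Ser. B} 49 (1990), 151--180.

\bibitem{Fan02} G.~Fan, Distribution of cycle lengths in graphs, \emph{J. Combin. Theory Ser. B} 84 (2002), 187--202.

\bibitem{Forb} \emph{Forbidden cycle lengths in graphs: Average degree, chromatic number and Tur\'an numbers}, preprint, arXiv:2612.43706.

\bibitem{GHLM} J.~Gao, Q.~Huo, C.-H.~Liu and J.~Ma, A unified proof of conjectures on cycle lengths in graphs, \emph{Int. Math. Res. Not.} (2022), 7615--7653.

\bibitem{LN} B.~Li and B.~Ning, Eigenvalues and cycles of consecutive lengths, \emph{J. Graph Theory} 103 (2023), 486--492.

\bibitem{LM} H.~Liu and R.~Montgomery, A solution to Erd\H{o}s and Hajnal's odd cycle problem, \emph{J. Amer. Math. Soc.} 36 (2023), 1191--1234.

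\bibitem{Luo} R.~Luo, The maximum number of cliques in graphs without long cycles, \emph{J. Combin. Theory Ser. B} 128 (2018), 219--226.

\bibitem{Lv} Z.~Lv, E.~Gy\H{o}ri, Z.~He, N.~Salia, C.~Xiao and X.~Zhu, The maximum number of cliques in graphs with bounded odd circumference, arXiv:2212.01989.

\bibitem{Nagura} J.~Nagura, On the interval containing at least one prime number, \emph{Proc. Japan Acad.} 28 (1952), 177--181.

\bibitem{NP} B.~Ning and X.~Peng, Extensions of the Erd\H{o}s--Gallai theorem and Luo's theorem, \emph{Combin. Probab. Comput.} 29 (2020), 128--136.

\bibitem{SV} B.~Sudakov and J.~Verstra\"ete, Cycle lengths in sparse graphs, \emph{Combinatorica} 28 (2008), 357--372.

\end{thebibliography}
\end{document}
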